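# Simple homotopy types of high dimensional manifolds and the assembly map

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge 8$ we determine the finitely presented groups, with orientation character, that occur for closed $n$-manifolds which are homotopy equivalent but not simple homotopy equivalent. In these dimensions this answers a question of Nagy, Nicholson and Powell. The answer is the same in the smooth and topological categories. It involves the kernel of the surgery assembly map, and we show by example that this term cannot be omitted. For $n\ge16$ we also determine the groups for which $h$-cobordant closed $n$-manifolds are always homeomorphic.

## 1. Introduction

A homotopy equivalence $f$ between finite CW complexes with fundamental group $G$ has a Whitehead torsion $\tau(f)\in\operatorname{Wh}(G)$, and it is *simple* when the torsion vanishes. Homeomorphisms are simple, and simplicity is the hypothesis under which the $s$-cobordism theorem produces a homeomorphism. To classify the manifolds in a homotopy type, one therefore begins by sorting them into simple homotopy types.

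The classification of lens spaces shows that there can be more than one of these. Even dimensional examples were found only recently, by Nagy, Nicholson and Powell [NNP23], who then posed the question below [NNP24, Question 1.1]. Manifolds are closed and connected unless stated otherwise. Throughout, $G$ is a finitely presented group and $w\colon G\to\{\pm1\}$ is a homomorphism. A manifold has *1-type* $(G,w)$ if these are its fundamental group and orientation character.

**Question 1.1.** Which pairs $(G,w)$ are the 1-type of two $n$-manifolds that share a homotopy type but not a simple homotopy type?

Let $x\mapsto\bar x$ be the involution on $\operatorname{Wh}(G)$ determined by $w$. Suppressing $(G,w)$ from the notation, put
$$\mathcal J_n=\{x\mid x=-(-1)^n\bar x\},\qquad \mathcal I_n=\{x-(-1)^n\bar x\mid x\in \operatorname{Wh}(G)\},$$
and let $\pi\colon\mathcal J_n\to\mathcal J_n/\mathcal I_n=\widehat H^{n+1}(C_2;\operatorname{Wh}(G))$ be the projection. We use the Rothenberg exact sequence
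$$L^h_{n+1}(\mathbb ZG,w)\xrightarrow{\ \psi\ }\mathcal J_n/\mathcal I_n\xrightarrow{\ \varrho\ }L^s_n(\mathbb ZG,w)\longrightarrow L^h_n(\mathbb ZG,w)$$
and the assembly maps
$$A^s\colon H_n(BG;\mathbb L^w)\to L_n^s(\mathbb ZG,w),\qquad A^h\colon H_n(BG;\mathbb L^w)\to L_n^h(\mathbb ZG,w),$$
where $\mathbb L$ is the 1-connective quadratic $L$-spectrum of $\mathbb Z$. Our main result answers Question 1.1 for all $n\geq 8$.

**Theorem A.** *For $n\ge8$ the following are equivalent.*

1. *There are smooth $n$-manifolds of 1-type $(G,w)$ that are homotopy equivalent but not simple homotopy equivalent.*
2. *Some homotopy equivalence between topological $n$-manifolds of 1-type $(G,w)$ is not simple.*
3. *$\mathcal I_n\ne0$, or $\psi\ne0$, or $\ker A^s\ne\ker A^h$.*

It was shown in [NNP24] that $\psi\neq0$ implies (1), and that $\mathcal I_n\ne0$ does so when $n=9$ or $n\ge11$. The case $\mathcal I_n=0$, $\psi=0$, $\mathcal J_n\ne0$ was left open. The implication (2) ⇒ (3) follows from [NNP23]; see also [Ni26, Proposition 2.2]. Nicholson [Ni26] recently answered the question for abelian $G$, trivial $w$ and even $n\ge10$.

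In dimension four, Kasprowski, Nicholson and Veselá [KNV24] compared the kernels of the degree two components of $A^s$ and $A^h$, and Hambleton and Ünlü [HU26] studied these kernels for finite 2-groups. A difference between them gives 4-manifolds as in (1) with a larger fundamental group, namely $G*G$ [KNV24] or a finite quotient of it [KN26]. In Theorem A the group is arbitrary and stays fixed.

### 1.1. Simple homotopy manifold sets

Following [NNP23], let $\mathcal M^h_s(M)$ be the set of manifolds homotopy equivalent to $M$, modulo simple homotopy equivalence. Let $\mathcal M_s^{\mathrm{hCob}}(M)$ be the subset represented by manifolds $h$-cobordant to $M$. Let $\mathcal M^h_{s,\mathrm{hCob}}(M)$ be the quotient of $\mathcal M^h_s(M)$ in which $h$-cobordant manifolds are also identified.

Write $\mathcal F_j\subseteq H_n(BG;\mathbb L^w)$ for the image of the homology of the $j$-skeleton of $BG$, and define
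$$\mathcal R_n^j=\{x\in\mathcal J_n\mid \varrho\pi(x)\in A^s(\mathcal F_j)\},\qquad \mathcal R_n=\{x\in\mathcal J_n\mid\varrho\pi(x)\in\operatorname{Im}A^s\}.$$
These are subgroups containing $\mathcal I_n$. Since $\operatorname{Im}\varrho\cap\operatorname{Im}A^s=A^s(\ker A^h)$, there is an exact sequence
$$0\to\operatorname{Im}\psi\to\mathcal R_n/\mathcal I_n\to\ker A^h/\ker A^s\to0.\tag{1.1}$$
So condition (3) says that $\mathcal R_n\ne0$.

**Theorem 1.2.** *The following hold in both the smooth and the topological category.*

(a) *For $n\ge7$, some $n$-manifold $M$ of 1-type $(G,w)$ has $|\mathcal M_s^{\mathrm{hCob}}(M)|>1$ if and only if $\mathcal I_n\ne0$.*

(b) *For $n\ge8$, some $n$-manifold $M$ of 1-type $(G,w)$ has $|\mathcal M^h_{s,\mathrm{hCob}}(M)|>1$ if and only if $\mathcal R_n\ne\mathcal I_n$.*

For $n=9$ and $n\ge11$, part (a) is [NNP24, Theorem A].

### 1.2. Homotopy automorphisms

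A non-simple homotopy equivalence $f\colon N\to M$ does not rule out a simple one. For that, $\tau(f)$ must lie outside
$$T(M)=\{\tau(g)\mid g\in\operatorname{hAut}(M)\}.$$
In [NNP24] this set is controlled for doubles of thickenings of complexes of dimension less than $n/2$. We need manifolds that carry prescribed homology classes of $G$ in degrees up to $n-2$, and these are provided by the next theorem.

**Theorem B.**

(a) *For $n\ge7$ there is a smooth $n$-manifold $M$ of 1-type $(G,w)$ with $T(M)=\{0\}$.*

(b) *For $n\ge8$ and $x\in\mathcal R_n^{n-4}$ there is a homotopy equivalence $f\colon N\to M$ of smooth $n$-manifolds of 1-type $(G,w)$ with $\tau(f)=x$ and $T(M)\subseteq\mathcal I_n$.*

(c) *For $n\ge8$ and $x\in\mathcal R_n$ there is such a homotopy equivalence with $\tau(f)=x$ and $T(M)\subseteq\mathcal R_n^{n-4}$.*

Together with Proposition 2.2, this shows that for $n\ge8$ the group $\mathcal R_n$ is exactly the set of torsions of homotopy equivalences between $n$-manifolds of 1-type $(G,w)$, in either category.

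In (a) and (b) the manifold is a product, and the cohomology ring of its universal cover forces each homotopy automorphism to factor into two fibre homotopy equivalences. In (c) we instead use the first Pontryagin class to constrain the normal invariants of homotopy automorphisms.

### 1.3. Applications

The *inertial set* $\operatorname{In}(M)\subseteq\operatorname{Wh}(G)$ consists of the torsions $\tau(W,M)$ of topological $h$-cobordisms $(W;M,M')$ with $M'$ homeomorphic to $M$. It depends on $M$ and need not be a subgroup. See [JK15, JK18, HJ18] for results on it, including earlier ones of Milnor, Lawson and Hausmann. We find the torsions that are inertial on every manifold.

**Theorem C.** *Every $n$-manifold $M$ of 1-type $(G,w)$, with $n\ge5$, satisfies $\mathcal R^2_{n+1}\subseteq\operatorname{In}(M)$. For $n\ge16$, equality holds for some smooth $M$.*

*Consequently, for $n\ge16$, all pairs of $h$-cobordant $n$-manifolds of 1-type $(G,w)$ are homeomorphic if and only if $\mathcal I_n=0$ and*
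$$\ker\big(L^s_{n+1}(\mathbb ZG,w)\to L^h_{n+1}(\mathbb ZG,w)\big)\subseteq A^s(\mathcal F_2).$$

We also show that the last alternative in Theorem A (3) is needed.

**Theorem D.** *There is a group $G$ of order $2^{15}$ with $\operatorname{Wh}(G)\cong\mathbb Z/2$, and a nontrivial $w$, such that for all $n\ge8$ divisible by four*
$$\mathcal I_n=0,\qquad\psi=0,\qquad\mathcal R_n^2=\mathcal R_n=\operatorname{Wh}(G).$$

For this 1-type there are thus smooth $n$-manifolds that are homotopy equivalent but not simple homotopy equivalent, although neither criterion of [NNP24] applies.

### 1.4. Summary

The following table collects the criteria. For $n\ge8$ it decides every entry left open in [NNP24, Table 1].

| There are $n$-manifolds of 1-type $(G,w)$ that are | if and only if | for |
|---|---|---|
| homotopy equivalent, not simple homotopy equivalent | $\mathcal R_n\ne0$ | $n\ge8$ |
| $h$-cobordant, not simple homotopy equivalent | $\mathcal I_n\neq0$ | $n\ge7$ |
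| homotopy equivalent, not related by simple homotopy equivalences and $h$-cobordisms | $\mathcal R_n\ne\mathcal I_n$ | $n\ge8$ |
| $h$-cobordant, not homeomorphic | $\mathcal R^2_{n+1}\ne\operatorname{Wh}(G)$ | $n\ge16$ |

We do not treat lower dimensions, or the analogue of the last row for diffeomorphism.

### Organisation of the paper

Section 2 collects the surgery theory that we use. Section 3 treats homotopy automorphisms of products. In Section 4 we represent $L$-homology classes by smooth normal maps of a special form, and in Section 5 we prove Theorem B. The other theorems are proved in Section 6.

## 2. Whitehead torsion and assembly

We use the composition, sum and product formulae for torsion freely [Co73], and rely on [KS77] for topological manifolds. Let $(W;M,M')$ be an $h$-cobordism between $n$-manifolds with $\tau(W,M)=x$. Then $\tau(W,M')=(-1)^n\bar x$, and the induced homotopy equivalence $M'\to M$ has torsion $-x+(-1)^n\bar x$. For $n\ge5$ every $x$ occurs, and $x$ determines $W$ relative to $M$ [Mi66].

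Let $\lambda_w$ be the real line bundle over $BG$ determined by $w$. For a space $X$ over $BG$, the group $H_n(X;\mathbb L^w)$ is the reduced $\mathbb L$-homology in degree $n+1$ of the Thom space of $\lambda_w|_X$. For $i>0$, the group $L_i=\pi_i\mathbb L$ is $\mathbb Z,0,\mathbb Z/2,0$ when $i\equiv0,1,2,3 \pmod 4$, and it vanishes for $i\le0$. The filtration $\mathcal F_j$ is that of the Atiyah–Hirzebruch spectral sequence $E^2_{j,i}=H_j(G;L_i^w)$. In particular, the edge homomorphism
$$e\colon H_n(BG;\mathbb L^w)\to H_{n-2}(G;\mathbb Z/2)$$
has kernel $\mathcal F_{n-4}$.

A *$w$-oriented* manifold is a possibly disconnected manifold with a map $c$ to $BG$ and an identification of its orientation system with $c^*\mathbb Z^w$. For the following facts see [Ra92, §§16–18 and Appendix A], [TW79] and [Ha12].

**Proposition 2.1.** *Let $M$ be a compact $w$-oriented $n$-manifold.*

(a) *Poincaré duality identifies the normal invariants $[M/\partial M,\mathrm{G/TOP}]$ with $H_n(M;\mathbb L^w)$. Write $[M,\xi]\in H_n(BG;\mathbb L^w)$ for the image of $\xi$. Then the simple surgery obstruction of $\xi$ over $\mathbb ZG$ is $A^s[M,\xi]$. For closed manifolds, $[M,\xi]$ is an additive bordism invariant.*

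(b) *If $M$ is closed, then $e[M,\xi]=c_*(\xi^*k_2\cap[M])$, where $k_2$ generates $H^2(\mathrm{G/TOP};\mathbb Z/2)$.*

(c) *There is an isomorphism $H_n(X;\mathbb L^w)_{(2)}\cong\bigoplus_jH_j(X;L^w_{n-j})_{(2)}$, natural in spaces $X$ over $BG$.*

We use the same notation for smooth normal invariants $\xi\colon M\to\mathrm{G/O}$. For closed manifolds, the next result is in [NNP23, §3], building on [Sh69].

**Proposition 2.2.** *Work in the smooth or the topological category. Let $M$ be a compact $n$-manifold of 1-type $(G,w)$, with $n\ge6$. Consider homotopy equivalences $f\colon N\to M$ that are isomorphisms on the boundary.*

(a) *If $f$ has normal invariant $\xi$, then $\tau(f)\in\mathcal J_n$ and $\varrho\pi(\tau(f))=A^s[M,\xi]$. In particular $\tau(f)\in\mathcal R_n$.*

(b) *If $x\in\mathcal J_n$ and $\varrho\pi(x)=A^s[M,\xi]$ for some $\xi$, then some $f$ has $\tau(f)=x$.*

*Proof.* Part (a) is Poincaré duality together with the geometric description of $\varrho$. In (b) we have $A^h[M,\xi]=0$, so $\xi$ is the normal invariant of a homotopy equivalence $f_0$. By (a), $\pi(x-\tau(f_0))$ lies in $\ker\varrho=\operatorname{Im}\psi$. Wall realisation of $\theta\in L^h_{n+1}$ changes $\pi(\tau(f_0))$ by $\psi(\theta)$, so we may assume that $x-\tau(f_0)\in\mathcal I_n$. An $h$-cobordism relative to the boundary removes this difference. ∎

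Since $2\mathcal J_n\subseteq\mathcal I_n$, the element $\varrho\pi(x)$ is unchanged on multiplication by an odd integer. This allows us to work 2-locally.

## 3. Homotopy automorphisms of products

The first lemma is a special case of Anderson's formula [An74].

**Lemma 3.1.** *Let $X$ and $Z$ be finite connected complexes. Let $h\colon X\times Z\to X\times Z$ be a map over $Z$ whose restriction $a$ to a fibre is a homotopy equivalence. Then $h$ is a homotopy equivalence and $\tau(h)=\chi(Z)\,i_*\tau(a)$, where $i$ is the inclusion of the fibre.*

*Proof.* For a finite complex $Z'$ over $Z$, the pullback of $h$ is a fibre homotopy equivalence of $X\times Z'$. Let $t(Z')$ be the image of its torsion in $\operatorname{Wh}(\pi_1(X\times Z))$. If $Z'\to Z$ is null-homotopic, then the pullback is homotopic to $a\times\mathrm{Id}$, so $t(Z')=\chi(Z')i_*\tau(a)$. This applies to the characteristic map of each cell of $Z$ and to its attaching map. The sum formula
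$$t(Z'\cup D^r)=t(Z')+t(D^r)-t(S^{r-1})$$
now gives the result by induction on the cells. ∎

The factorisation in the next proof is familiar from the study of self-equivalences of products; see [Pa99].

**Proposition 3.2.** *Let $X$ and $F$ be finite connected complexes with $F$ simply connected, and let $f\in\operatorname{hAut}(X\times F)$. Suppose that the composite*
$$f_F\colon F\to X\times F\xrightarrow{f}X\times F\to F$$
*is a homotopy equivalence. Then $\tau(f)=\chi(F)\tau(a)$ for some $a\in\operatorname{hAut}(X)$.*

*Proof.* The map $g=(\mathrm{pr}_X,\mathrm{pr}_F\circ f)$ lies over $X$ and restricts to $f_F$ on a fibre. Since $\operatorname{Wh}(1)=0$, it is a simple homotopy equivalence by Lemma 3.1.

Put $h=f\circ g^{-1}$. Then $\mathrm{pr}_F\circ h=\mathrm{pr}_F\circ g\circ g^{-1}\simeq\mathrm{pr}_F$, so after a homotopy $h$ lies over $F$. Its restriction $a$ to a fibre is a homotopy equivalence by the five lemma. Hence $\tau(f)=\tau(h)=\chi(F)\tau(a)$. ∎

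When $F$ is a sphere of large dimension, the hypothesis holds for degree reasons. The vanishing of $T(X\times F)$ for odd spheres in that range is in [NNP24, Theorem C] and [Ni26, Proposition 2.3]. We need $F$ to be small compared with $X$.

**Proposition 3.3.** *Let $P=P_0\,\#\,6(S^2\times S^{p-2})$, where $P_0$ is a smooth $p$-manifold of 1-type $(G,w)$ and $p\ge4$. Then*
$$T(P\times S^3)=\{0\},\qquad T\big(P\times(\mathbb{CP}^2\#\mathbb{CP}^2)\big)\subseteq\mathcal I_{p+4}.$$

*Proof.* Let $(F,d)$ be $(S^3,3)$ or $(\mathbb{CP}^2\#\mathbb{CP}^2,2)$, and let $f\in\operatorname{hAut}(P\times F)$. We show that $f_F$ is a homotopy equivalence. Take cohomology with coefficients in $\mathbb F_\ell$ for a prime $\ell$. Then
$$H^*(\widetilde P\times F)=H^*(\widetilde P)\otimes H^*(F),\qquad H^d(\widetilde P\times F)=H^d(\widetilde P)\oplus H^d(F).$$
Call a class of degree $d$ *degenerate* if its annihilator in $H^2(\widetilde P\times F)$ has dimension at least three. We claim that the degenerate classes span $H^d(\widetilde P)$.

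Let $u=a+b$ with $a\in H^d(\widetilde P)$ and $0\ne b\in H^d(F)$. For $0\ne v\in H^2(\widetilde P)$, the product $vu$ has the nonzero Künneth component $v\otimes b$. So the annihilator of $u$ embeds in $H^2(F)$, which has dimension at most two. Thus every degenerate class lies in $H^d(\widetilde P)$.

Conversely, write $\widetilde P=P'\#Q\#Q$ with $Q=\#3(S^2\times S^{p-2})$. Up to homotopy, the pinch map $\widetilde P\to P'\vee Q\vee Q$ attaches two $p$-cells along null-homologous spheres. It is therefore an isomorphism on cohomology in degrees less than $p$, which include $2$ and $d$. A class of degree $d$ from one wedge summand is annihilated by $H^2$ of a different summand $Q$, and so is degenerate. This proves the claim.

A lift of $f$ induces a ring automorphism of $H^*(\widetilde P\times F)$, and by the claim this carries $H^d(\widetilde P)$ onto itself. The induced automorphism of the quotient $H^d(F)$ is $f_F^*$. As $H^d(F)$ generates the ring $H^*(F)$, the map $f_F^*$ is an isomorphism in all degrees. This holds for every $\ell$, and $F$ is finite and simply connected, so $f_F$ is a homotopy equivalence.

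By Proposition 3.2, $\tau(f)=\chi(F)\tau(a)$ with $a\in\operatorname{hAut}(P)$. This vanishes for $F=S^3$. In the other case $\chi(F)=4$, and $\tau(a)\in\mathcal J_p=\mathcal J_{p+4}$ by Poincaré duality, so $\tau(f)\in\mathcal I_{p+4}$. ∎

## 4. Smooth normal maps

Hambleton [Ha12] showed that, 2-locally, the image of assembly is realised by closed topological manifolds. We need smooth representatives, with a common factor and with control on $p_1$. Manifolds in this section may be disconnected.

**Lemma 4.1.**

(a) *Every class in $H_j(G;\mathbb Z^w)$ has an odd multiple represented by a smooth $w$-oriented manifold $V$ with $p_1(V)=0$ rationally.*

(b) *Every class in $H_j(G;\mathbb Z/2)$ is represented by a smooth manifold $c\colon V\to BG$ with $p_1(V)=0$ rationally and $w_1(V)=c^*w+w_1(\lambda)$, where $\lambda$ is pulled back from the Möbius bundle over $S^1$.*

*Proof.* By a theorem of Mahowald [Ma79, CMT81], the rationally acyclic space $\Omega^2(S^3\langle3\rangle)$ carries an oriented stable vector bundle whose Thom spectrum is 2-locally $H\mathbb Z$. So every integral homology class of a pair has an odd multiple represented by a compact oriented smooth manifold with rationally trivial $p_1$.

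Apply this to the disc and sphere bundles of a line bundle over a space $X$, with first Stiefel–Whitney class $v$, and take the transverse preimage of the zero section. This proves the analogue of (a) for $H_j(X;\mathbb Z^v)$.

For (b), take $X=BG\times S^1$ and $v=w+t$, where $t$ generates $H^1(S^1;\mathbb Z/2)$. The twisted chain complex of $S^1$ is $\mathbb Z\xrightarrow{2}\mathbb Z$. Hence projection and reduction give an isomorphism $H_j(X;\mathbb Z^v)\cong H_j(G;\mathbb Z/2)$. ∎

Put $Y=S^2\cup_2e^3$ and $F=\mathbb{CP}^2\#\mathbb{CP}^2$. For $V$ as in (b), let $E(V)$ be the sphere bundle $S(\lambda\oplus\mathbb R^2)$. It admits a $w$-orientation, and its $p_1$ vanishes rationally. The space $Y$ is the Thom space of the sum of the Möbius bundle and a trivial line. So there is a map $q\colon E(V)\to Y$ whose restriction to each fibre generates $\pi_2(Y)$.

Recall that $\mathrm{G/O}$ is simply connected, that $\pi_3(\mathrm{G/O})=0$, and that $\pi_2(\mathrm{G/O})$ and $\pi_6(\mathrm{G/O})$ have order two and are detected by the Kervaire invariant. Their generators extend to based maps
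$$\xi_2\colon Y\to\mathrm{G/O},\qquad\xi_6\colon Y\wedge S^4\to\mathrm{G/O}.$$
Let $\xi_4\colon\mathbb{CP}^2\to\mathrm{G/O}$ classify a normal map $\mathbb{CP}^2\#8\overline{\mathbb{CP}}{}^2\to\mathbb{CP}^2$ given by a characteristic class of square one. Its surgery obstruction generates $L_4$. Using the pinch and collapse map $F\to\mathbb{CP}^2\vee S^4$, define
$$\zeta\colon Y\times F\to Y\times(\mathbb{CP}^2\vee S^4)\to\mathbb{CP}^2\vee(Y\wedge S^4)\xrightarrow{\xi_4\vee\xi_6}\mathrm{G/O}.$$

The restriction of $\zeta$ to $*\times F$ has surgery obstruction a generator of $L_4$. Its restriction to $S^2\times F$ is obtained from the null-bordant problem $S^2\times F\to F\to\mathrm{G/O}$ by connected sum with the generator of $\pi_6(\mathrm{G/O})$. So that restriction has Kervaire invariant one.

**Definition 4.2.** A *block of degree $j$* is one of the following $w$-oriented $n$-manifolds with a smooth normal invariant. In each case $V$ is a $j$-manifold from Lemma 4.1, and the map to $BG$ factors through $V$.

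- (B1) For $n-j=2$: the manifold $E(V)$, with $\xi_2\circ q$.
- (B2) For $n-j=4r+4$: the manifold $P\times F$ with $\zeta\circ(q\times\mathrm{Id})$, where $P=V\times\mathbb{CP}^{2r}$, the manifold $V$ is $w$-oriented, and $q\colon P\to Y$ is constant.
- (B3) For $n-j=4r+6$: the manifold $P\times F$ with $\zeta\circ(q\times\mathrm{Id})$, where $P=E(V)\times\mathbb{CP}^{2r}$ and $q$ is pulled back from $E(V)$.

**Proposition 4.3.** *Every $y\in\mathcal F_j$ has an odd multiple of the form $[M_0,\xi]$, where $(M_0,\xi)$ is a disjoint union of blocks of degree at most $j$.*

*Proof.* A block of degree $j$ is a bundle over $V$, so its class comes from $H_n(V;\mathbb L^w)$ and lies in $\mathcal F_j$. For $v\in V$, the image of this class in $H_n(V,V\setminus v;\mathbb L^w)\cong L_{n-j}$ is the surgery obstruction of the restriction to the fibre over $v$. This follows by restricting Poincaré duality to the preimage of a disc around $v$.

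That obstruction is a generator, by the calculations above and periodicity under products with $\mathbb{CP}^{2r}$. With a suitable orientation, the image of the block in $\mathcal F_j/\mathcal F_{j-1}=E^\infty_{j,n-j}$ is therefore represented by $c_*[V]\in H_j(G;L^w_{n-j})$.

Now induct on $j$, starting from $\mathcal F_{-1}=0$. If $L_{n-j}=0$, then $\mathcal F_j=\mathcal F_{j-1}$. Otherwise let $z\in H_j(G;L_{n-j}^w)$ represent the image of $y$. By Lemma 4.1 there is a block with $c_*[V]=mz$ for some odd $m$. Subtracting its class from $my$ leaves an element of $\mathcal F_{j-1}$. ∎

## 5. Manifolds with restricted torsion sets

In this section we prove Theorem B.

### 5.1. Products

*Proof of Theorem B (a) and (b).* There are smooth manifolds of 1-type $(G,w)$ in every dimension at least four, so (a) follows from Proposition 3.3.

For (b), Proposition 4.3 gives a union of blocks of types (B2) and (B3) whose class assembles to $\varrho\pi(x)$. This union has the form $(P_1\times F,\zeta\circ(q\times\mathrm{Id}))$ for a $w$-oriented manifold $(c,q)\colon P_1\to BG\times Y$ of dimension $n-4\ge4$.

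Since $Y$ is simply connected and $G$ is finitely presented, a $w$-oriented bordism over $BG\times Y$, with handles of index at most two, takes $P_1$ to a connected manifold $P_0$ with fundamental group $G$. Let $P=P_0\#6(S^2\times S^{n-6})$, which lies in the same bordism class, and let $M=P\times F$.

Then $M$ has a smooth normal invariant with surgery obstruction $\varrho\pi(x)$. Proposition 2.2 gives $f$, and Proposition 3.3 gives $T(M)\subseteq\mathcal I_n$. ∎

### 5.2. The codimension two Kervaire class

The following is a form of the classical fact that the first $k$-invariant of $\mathrm{G/O}$ is nonzero.

**Lemma 5.1.** *If the vector bundle underlying $\xi\colon\mathbb{CP}^2\to\mathrm{G/O}$ has $p_1=0$, then $\xi|_{S^2}$ is null-homotopic.*

*Proof.* The group $\widetilde{KO}(\mathbb{CP}^2)\cong\mathbb Z$ is detected by $p_1$, so $\xi$ lifts to $\mathrm{SG}$. On $S^2$ the lift is an element of $\pi_2^s=\{0,\eta^2\}$ whose composite with the Hopf map $\eta$ vanishes. Since $\eta^3\ne0$, this element is zero. ∎

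*Proof of Theorem B (c).* By Proposition 4.3, choose a union of blocks $(M_0,\xi)$ with $A^s[M_0,\xi]=\varrho\pi(x)$. Let $E(V_1),\dots,E(V_r)$ be its components of type (B1), and let $S_i$ be a fibre of $E(V_i)$. The other components map to $BG$ through manifolds of dimension at most $n-4$. So for all $k\in H^2(M_0;\mathbb Z/2)$,
$$c_*(k\cap[M_0])=\sum_i\langle k,[S_i]\rangle\,c_*[V_i].\tag{5.1}$$
Only the factors $\mathbb{CP}^{2r}$ and $F$ contribute to the rational first Pontryagin class. Hence the stable normal bundle $\nu$ of $M_0$ satisfies
$$p_1(\nu)=\sum_{l=1}^s a_lb_l\tag{5.2}$$
for classes $a_l,b_l\in H^2(M_0;\mathbb Q)$ that vanish on every $S_i$.

*Construction of $M$.* Attach finitely many cells of dimension at most two to $M_0$, to obtain a connected complex $X_1$ over $BG$ with fundamental group $G$. Let $Z=\mathbb{CP}^2\cup_2e^3$, where the 3-cell is attached to $S^2\subset\mathbb{CP}^2$ with degree two. Form $X$ by gluing a copy $Z_i$ of $Z$ to $X_1$ along $S^2=S_i$, for each $i$.

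The oriented bundle $\nu\oplus c^*\lambda_w$, the map $\xi$ and the classes $a_l,b_l$ define a map
$$M_0\to BSO\times\mathrm{G/O}\times K(\mathbb Q,2)^{2s}.$$
It extends over $X_1$ because the target is simply connected. Its first and last components are null-homotopic on $S_i$, and we extend them null-homotopically over $Z_i$. The middle component extends over $Z_i$ because $\pi_2(\mathrm{G/O})=\mathbb Z/2$ and $\pi_3(\mathrm{G/O})=0$. The map $c$ extends too.

Thus $\nu$ and $\xi$ extend over $X$. Equation (5.2) still holds in $X$, since $H^4(X;\mathbb Q)$ injects into $H^4(M_0;\mathbb Q)\oplus\bigoplus_iH^4(Z_i;\mathbb Q)$.

As $n\ge8$, surgery below the middle dimension [Wa99, Theorem 1.2] gives a normal bordism over $(X,\nu)$ from $M_0\to X$ to a 4-connected map $M\to X$. Then $M$ has 1-type $(G,w)$, and $[M,\xi]=[M_0,\xi]$. Proposition 2.2 gives a smooth $f\colon N\to M$ with $\tau(f)=x$.

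*The set $T(M)$.* Each map $\mathbb{CP}^2\subset Z_i\subset X$ lifts up to homotopy to a map $\phi_i\colon\mathbb{CP}^2\to M$. This lift is zero on rational $H^2$, because $H^2(Z;\mathbb Q)=0$ and $H^2(X;\mathbb Q)\cong H^2(M;\mathbb Q)$.

Let $g\in\operatorname{hAut}(M)$ have smooth normal invariant $\xi_g$. Up to sign, the bundle underlying $\xi_g$ is $(g^{-1})^*\nu_M-\nu_M$. By (5.2), its rational $p_1$ is a sum of products of classes of degree two, and so is killed by $\phi_i^*$. By Lemma 5.1, the class
$$k=\xi_g^*k_2\in H^2(M;\mathbb Z/2)\cong H^2(X;\mathbb Z/2)$$
vanishes on every $S_i$.

The mod 2 fundamental classes of $M$ and $M_0$ agree in $X$. So (5.1) and Proposition 2.1 (b) give $e[M,\xi_g]=0$, that is, $[M,\xi_g]\in\mathcal F_{n-4}$. Proposition 2.2 (a) now shows that $\tau(g)\in\mathcal R_n^{n-4}$. ∎

## 6. Applications

### 6.1. Simple homotopy manifold sets

*Proof of Theorem 1.2.* (a) If $\mathcal I_n=0$, then every $h$-cobordism induces a simple homotopy equivalence. Otherwise take $M$ from Theorem B (a), and a smooth $h$-cobordism inducing a non-simple $f\colon N\to M$. If $g\colon N\to M$ were simple, then $\tau(f\circ g^{-1})=\tau(f)$ would be a nonzero element of $T(M)$.

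(b) If $\mathcal R_n=\mathcal I_n$, then every homotopy equivalence has torsion in $\mathcal I_n$, by Proposition 2.2. It becomes simple after its domain is changed by an $h$-cobordism.

Suppose that $\mathcal R_n\ne\mathcal I_n$. Then one of the inclusions $\mathcal I_n\subseteq\mathcal R_n^{n-4}\subseteq\mathcal R_n$ is proper. Theorem B (b) or (c) gives a smooth $f\colon N\to M$ and a subgroup $\mathcal S\supseteq\mathcal I_n$ with
$$T(M)\subseteq\mathcal S,\qquad\tau(f)\notin\mathcal S.$$
A chain of simple homotopy equivalences and $h$-cobordisms from $N$ to $M$ would give $g\colon N\to M$ with $\tau(g)\in\mathcal I_n$. Then $\tau(f\circ g^{-1})\in T(M)$ would be congruent to $\tau(f)$ modulo $\mathcal I_n$, which is impossible. ∎

*Proof of Theorem A.* Clearly (1) implies (2). By Proposition 2.2, (2) implies $\mathcal R_n\ne0$, which is (3) by (1.1). If $\mathcal R_n\neq0$, then $\mathcal I_n\ne0$ or $\mathcal R_n\ne\mathcal I_n$, and Theorem 1.2 gives (1). ∎

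### 6.2. Inertial $h$-cobordisms

Let $K_2$ be a finite presentation complex for $G$, taken as the 2-skeleton of $BG$. Form $B$ from $K_2$ by attaching cells of dimension at least four so as to kill $\pi_i$ for all $i\ge3$.

**Lemma 6.1.** *Every element in the image of $H_m(B;\mathbb L^w)\to H_m(BG;\mathbb L^w)$ has an odd multiple in $\mathcal F_2$.*

*Proof.* Since $B$ has no 3-cells, there is a chain map $C_*(\widetilde B)\to C_*(EG)$ that is the identity in degrees at most two and zero in higher degrees. The target is a resolution of $\mathbb Z$, so this map is chain homotopic to the one induced by $B\to BG$. Thus $B\to BG$ is zero on homology in degrees at least three, for all local coefficients. In degrees at most two, $K_2\to BG$ is onto on homology. Now apply Proposition 2.1 (c). ∎

**Lemma 6.2.** *Let $j\ge1$. Every map from a finite 2-connected complex to the skeleton $B^{(2j)}$ is null-homotopic in $B^{(2j+2)}$.*

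*Proof.* The map lifts to $\widetilde B$. As $\pi_2(K_2)$ is free abelian, $\widetilde B$ is homotopy equivalent to a weak product of copies of $\mathbb{CP}^\infty$. Apply cellular approximation to the equivalences and homotopies. By compactness, it then suffices to prove the statement for $(\mathbb{CP}^\infty)^r$ with its product cell structure.

For $z\in S^\infty\subset\mathbb C^\infty$, let $h(z)$ be the least $a$ with $z\in S^{2a+1}$. The preimage of the $2j$-skeleton in $(S^\infty)^r$ is the set where $\sum h(z_i)\le j$. Our map lifts to this set because its domain is 2-connected.

Contract $S^\infty$ along normalised straight lines, first from $(t_0,t_1,\dots)$ to $(0,t_0,t_1,\dots)$ and then to $(1,0,\dots)$. This raises $h$ by at most one, and ends at a point with $h=0$. Applying it to the $r$ coordinates one after another gives a null-homotopy along which $\sum h(z_i)\le j+1$. ∎

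We use Wall's results on thickenings [Wa66], as stated in [NNP24, §4]. For $m\ge\max(6,2k+1)$, the $m$-dimensional thickenings of a finite $k$-complex are classified by their stable normal bundles, and every stable bundle occurs. Moreover, every map from such a complex to an $m$-manifold is realised up to homotopy by an embedded thickening.

*Proof of Theorem C.* Put $m=n+1$. For any $M$ of 1-type $(G,w)$ there is a map $K_2\to M$ over $BG$. So each element of $\mathcal F_2\subseteq H_m(BG;\mathbb L^w)$ has the form $[M\times I,\xi]$. Given $x\in\mathcal R_m^2$, Proposition 2.2 provides a homotopy equivalence $W\to M\times I$ of torsion $-x$ that is a homeomorphism on the boundary. Then $W$ is an $h$-cobordism from $M$ to $M$ with torsion $x$. Hence $\mathcal R_m^2\subseteq\operatorname{In}(M)$.

Now let $m\ge17$. Let $N_0$ be a smooth $(m-3)$-dimensional thickening of $K_2$, built from handles of index at most two, with stable normal bundle $\lambda_w$. Put
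$$K=K_2\times S^3,\qquad N=N_0\times S^3,\qquad M=\partial N.$$
The pair $(N,M)$ is $(m-6)$-connected, so the thickening map $K\to N$ can be deformed to a map $s\colon K\to M$. The group $H_3(\widetilde K)\cong\mathbb Z$ is generated by $S^3$. By Proposition 3.2, every homotopy automorphism of $K$ is therefore simple.

Let $(W;M,M')$ be an $h$-cobordism of torsion $x$, with $M'$ homeomorphic to $M$. Glue a copy $N'$ of $N$ to $W$ along $M'$, to obtain a manifold $C$ with boundary $M$. We identify $\pi_1(C)$ with $G$ through $M$, and show in three steps that $x\in\mathcal R^2_m$.

*Step 1: the map $s\colon K\to C$ is a homotopy equivalence of torsion $(-1)^n\bar x$.* This is the calculation of [NNP24, §5.2] for the generalised double $N\cup C$. The composite $\iota\colon K\to N'\to C$ is a homotopy equivalence of torsion $\tau(W,M')=(-1)^n\bar x$. The map $s\colon K\to C$ is $(m-7)$-connected, and both spaces have the homotopy type of 5-complexes, so $s$ is a homotopy equivalence. It differs from $\iota$ by a homotopy automorphism of $K$, which is simple.

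*Step 2: the projection $r\colon M\subset N\to K_2$ extends to a map $C\to B^{(8)}$.* It extends over $W$ with values in $K_2=B^{(2)}$. Turning the handles of $N_0$ upside down shows that, up to homotopy, $C$ is obtained from $W$ in three stages. Each stage attaches copies of $D^i\times S^3$ along $S^{i-1}\times S^3$, where $i=m-5,m-4,m-3$ in turn. These attaching regions are 2-connected. By Lemma 6.2, we can extend over the three stages with values in $B^{(4)}$, $B^{(6)}$ and $B^{(8)}$.

Let $X\supseteq K_2$ be a finite subcomplex of $B^{(8)}$ containing the image. Then $\pi_1(X)=G$.

*Step 3: a homotopy equivalence over $X$.* As $m\geq17$, there is an $m$-dimensional thickening $U$ of $X$ with stable normal bundle $\lambda_w$. By Wall's results, $N$ embeds in the interior of $U$ so as to realise $K\to K_2\subseteq X$. Put
$$D=U\setminus\operatorname{Int}N,\qquad U'=D\cup_MC.$$
All of these spaces have fundamental group $G$. By Step 2, the inclusion $D\to U$ extends to a map $f\colon U'\to U$.

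Let $X'$ be the mapping cylinder of $K\to X$. The pair $(U,D)$ is $(m-6)$-connected and $\dim X'\le8$. So $s\colon K\to M$ extends to a map $t\colon X'\to D$ whose composite into $U$ is a simple homotopy equivalence. For $E=N$ or $E=C$ we obtain a map of based short exact sequences of $\mathbb ZG$-chain complexes
$$\begin{array}{ccccccccc}0&\to&C_*(K)&\to&C_*(X')&\to&C_*(X',K)&\to&0\\&&\downarrow&&\downarrow&&\downarrow\\0&\to&C_*(E)&\to&C_*(D\cup_ME)&\to&C_*(D,M)&\to&0.\end{array}$$
For $E=N$ the first two vertical maps are simple equivalences, so the third is too. For $E=C$, Step 1 then shows that $t\colon X'\to U'$ is a homotopy equivalence of torsion $(-1)^n\bar x$. Since $f\circ t$ is simple, $f$ is a homotopy equivalence with $\tau(f)=-(-1)^n\bar x$.

The map $f$ is the identity on the boundary, so Proposition 2.2 (a) applies. It gives $\tau(f)\in\mathcal J_m$, whence $x=-\tau(f)\in\mathcal J_m$. It also shows that $\varrho\pi(x)$ is assembled from $H_m(U;\mathbb L^w)$. The map $U\simeq X\to BG$ factors through $B$, so $x\in\mathcal R_m^2$ by Lemma 6.1. Thus $\operatorname{In}(M)=\mathcal R_m^2$.

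It follows that $h$-cobordism implies homeomorphism exactly when $\mathcal R^2_m=\operatorname{Wh}(G)$. This means that $\mathcal J_m=\operatorname{Wh}(G)$, or equivalently $\mathcal I_n=0$, and that $\operatorname{Im}\varrho\subseteq A^s(\mathcal F_2)$ in $L^s_m(\mathbb ZG,w)$. ∎

**Corollary 6.3.** *For $G$ finite abelian and $n\ge17$ odd, there is a smooth orientable $n$-manifold $M$ with fundamental group $G$ and $\operatorname{In}(M)=\{0\}$.*

*Proof.* By [Ni26, Theorem 5.1], every homotopy equivalence between smooth orientable $(n+1)$-manifolds with fundamental group $G$ is simple. So $\mathcal R_{n+1}=0$ by Theorem B (c), and Theorem C applies. ∎

**Remark 6.4.** Since $\operatorname{Wh}(C_4\times C_4)\cong\mathbb Z/2$, the corollary shows that the condition $x=(-1)^n\bar x$ does not make $x$ inertial. This appears to conflict with [HJ18, Proposition 4.7], which we do not use. The condition does make the double of an $n$-dimensional $h$-cobordism of torsion $x$ a product. However, the $s$-cobordism theorem gives a product structure relative to only one of the two ends.

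### 6.3. A group for which assembly decides

Let $\widetilde\Gamma=\mathbb F_2^3\times\mathbb F_2^3\times M_3(\mathbb F_2)$, with multiplication
$$(a,b,m)(a',b',m')=(a+a',\,b+b',\,m+m'+ab'^{\,T}).$$
Let $a_i,b_i$ be the standard generators of the first two factors, and put
$$z=(0,0,I)=[a_1,b_1][a_2,b_2][a_3,b_3].$$
The element $z$ is central. It is not a commutator, because commutators have the form $(0,0,ab'^{\,T}+a'b^T)$, with a matrix of rank at most two. Define
$$\Gamma=\widetilde\Gamma/\langle z\rangle,\qquad G=\Gamma\times C_2,$$
and let $w$ be the projection to $C_2$. The relation $z=1$ gives a map $\Sigma\to B\Gamma$ from the oriented surface of genus three.

We use the following facts about a finite 2-group $H$. The first two can be found in [Ol88].

- (K1) If $\mathbb QH$ is a product of matrix algebras over $\mathbb Q$, then $\operatorname{Wh}(H)=SK_1(\mathbb ZH)\cong SK_1(\widehat{\mathbb Z}_2H)$. Indeed, both the rank of $\operatorname{Wh}(H)$ and the group $Cl_1(\mathbb ZH)$ vanish.
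- (K2) The group $SK_1(\widehat{\mathbb Z}_2H)$ is naturally isomorphic to $H_2(H;\mathbb Z)$ modulo the classes of tori. Also $K_1(\widehat{\mathbb Z}_2H)=\varprojlim K_1((\mathbb Z/2^k)H)$.
- (K3) Suppose that $SK_1(\widehat{\mathbb Z}_2H)$ has order two, and that its generator $x$ corresponds to an oriented surface $\Sigma\to BH$. Then the product of $\Sigma$ with a Kervaire problem has obstruction $\varrho(x)$ in $L_0^s(\widehat{\mathbb Z}_2H)$. This is a case of a theorem of Milgram and Oliver, stated in [HU26, §3.1].

**Lemma 6.5.** *We have $\operatorname{Wh}(G)\cong SK_1(\widehat{\mathbb Z}_2\Gamma)\cong\mathbb Z/2$, and the generator $x$ corresponds to $\Sigma$. The image of $x$ in $\widehat H^1(C_2;K_1(\mathbb F_2\Gamma)/\Gamma)$ is nonzero.*

*Proof.* The group $\widetilde\Gamma$ is a semidirect product of two elementary abelian 2-groups. Its irreducible representations are therefore induced from characters with values $\pm1$. So (K1) applies to $\widetilde\Gamma$, $\Gamma$ and $G$.

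Comparing orders shows that $\widetilde\Gamma$ is presented by the relators
$$a_i^2,\quad b_i^2,\quad[a_i,a_j],\quad[b_i,b_j],\quad[[a_i,b_j],a_k],\quad[[a_i,b_j],b_k].$$
By Hopf's formula, $H_2(\widetilde\Gamma)$ is generated by the commutator relators, and hence by tori.

In the exact sequence $H_2(\widetilde\Gamma)\to H_2(\Gamma)\to\langle z\rangle\to0$, the class of $\Sigma$ maps to $z$. Tori map trivially, since $z$ is not a commutator. So (K2) gives $SK_1(\widehat{\mathbb Z}_2\widetilde\Gamma)=0$ and $SK_1(\widehat{\mathbb Z}_2\Gamma)\cong\mathbb Z/2$. The additional Künneth summand of $H_2(G)$ is generated by tori, and the first assertion follows.

The group $K_1(\widehat{\mathbb Z}_2\widetilde\Gamma)$ embeds in $K_1(\widehat{\mathbb Q}_2\widetilde\Gamma)$, where the involution is trivial because all characters are real. So the involution is also trivial on the quotient $K_1(\mathbb F_2\Gamma)$. It remains to show that $x\neq0$ in $K_1(\mathbb F_2\Gamma)/\Gamma$.

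Suppose not, and put $\Lambda=\widehat{\mathbb Z}_2\Gamma$. After multiplication by an element of $\pm\Gamma$, the class $x$ is represented by $u=1+2r$, where $r\in\Lambda$ has even augmentation. As $u$ has finite order in $K_1(\Lambda)$, its logarithm vanishes in the free $\widehat{\mathbb Z}_2$-module $\Lambda/[\Lambda,\Lambda]$.

Suppose inductively that $u=1+2^kr$. Modulo 2, the element $2^{-k}\log u$ equals $r+r^2$ if $k=1$, and equals $r$ if $k\ge2$. Squaring is well defined on $\mathbb F_2\Gamma/[\mathbb F_2\Gamma,\mathbb F_2\Gamma]$, and for $k=1$ the element $r$ is nilpotent modulo 2. So in either case $r$ vanishes in this quotient. That is,
$$r\equiv\sum_i(g_ih_ig_i^{-1}-h_i)\pmod 2$$
with $g_i,h_i\in\Gamma$. Multiplying $u$ by the commutators $[g_i,1+2^kh_i]$ makes it congruent to $1$ modulo $2^{k+1}$.

By (K2), $u$ is trivial in $K_1(\Lambda)$. This is a contradiction, since $SK_1(\Lambda)$ meets the image of $\pm\Gamma$ trivially. ∎

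*Proof of Theorem D.* Since $\operatorname{Wh}(G)\cong\mathbb Z/2$, we have $\mathcal I_n=0$ and $\mathcal J_n=\operatorname{Wh}(G)$. Let $y\in\mathcal F_2$ be the class of the product of $\Sigma$ with the topological Kervaire problem of dimension $n-2$.

We first show that $A^s(y)\ne0$. The projection $\mathbb ZG\to\mathbb F_2\Gamma$ respects the involutions. By (K3) it takes $A^s(y)$ to $\varrho(x)\in L^s_0(\mathbb F_2\Gamma)$. Reduction modulo the radical gives $L_1^h(\mathbb F_2\Gamma)\cong L_1^h(\mathbb F_2)=0$. So the Rothenberg map for $\mathbb F_2\Gamma$ is injective, and this image is nonzero by Lemma 6.5.

Next we show that $A^h(y)=0$. Let $L'$ denote $L$-theory with torsions allowed in the subgroup generated by $SK_1$ and the trivial units. For $\mathbb ZG$ this is $L^h$, by (K1).

Once 2 is inverted, the group ring of $G$ is a product of two rings interchanged by the involution, and such a ring has vanishing $L$-groups. Wall's arithmetic exact sequence [Wa76, §1] therefore gives
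$$L'_0(\mathbb ZG,w)\cong L'_0(\widehat{\mathbb Z}_2G,w).$$
The image of $A^h(y)$ on the right comes from $L'_0(\widehat{\mathbb Z}_2\Gamma)$. It vanishes there by (K3), because $x\in SK_1$.

So $A^s(y)$ is a nonzero element of $\operatorname{Im}\varrho$, and must equal $\varrho\pi(x)$. Thus $\varrho$ is injective, which gives $\psi=0$, and $x\in\mathcal R_n^2$. ∎
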